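\documentclass[graybox]{svmult}
\usepackage{mathptmx,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title*{Counting the localised modes of the \emph{PT}-symmetric double-delta well Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Counting \emph{PT}-symmetric localised modes}
\institute{}
\maketitle

\abstract{The attractive Gross-Pitaevskii equation with two $\delta$-function wells and balanced gain and loss has localised modes labelled by the roots of transcendental equations. We determine how many such modes there are. For every positive nonlinearity $g$, gain-loss coefficient $\gamma$ and well separation $L$, all modes are \emph{PT}-symmetric and their number is finite. This number is given by an expression in complete elliptic integrals, with an error bounded by an absolute constant. For large $g$ it grows as $(2gL/\ln g)^{1/2}$. For large $\gamma$ there are exactly two modes for each positive integer $n$ with $2\pi n^2<gL$, and no others. If $gL\ge 90$, modes exist at every $\gamma>0$.}

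\section{Introduction}

The subject of this paper is the equation
\be
i\Psi_t+\Psi_{xx}-V(x)\Psi+g|\Psi|^2\Psi=0
\label{GP}
\ee
with the \emph{PT}-symmetric potential
\[
V(x)=-(1-i\gamma)\,\delta(x+L/2)-(1+i\gamma)\,\delta(x-L/2).
\]
The parameters $g$, $\gamma$ and $L$ are positive throughout. Equation \eqref{GP} describes an attractive condensate which receives atoms in the left well and gives them up in the right one \cite{CW}. It also describes light in a Kerr medium containing an amplifying and an absorbing waveguide.

By a \emph{mode} we mean a solution $\Psi=\psi(x)e^{i\kappa^2t}$ with $\kappa^2$ real, $\psi\in H^1(\mathbb R)$ and $\int|\psi|^2dx=1$. No symmetry is imposed, and modes differing by a constant phase are identified. The number of modes is denoted by $\mathcal N(g,\gamma,L)$.

The conservative problem, $\gamma=0$, was analysed by Jackson and Weinstein \cite{JW}, and the linear one, $g=0$, by Uncu and Demiralp \cite{UD}. Cartarius, Wunner and their collaborators continued the linear eigenfunctions numerically to $g>0$ and examined their bifurcations and stability \cite{CW,CHDW,Loehle}.

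The work closest to ours is that of Barashenkov and Zezyulin \cite{BZ}. Assuming \emph{PT} symmetry of $\psi$, they matched an elliptic function between the wells to soliton tails outside. This led to two pairs of transcendental equations, whose roots were computed numerically and then cleared of spurious ones. They also found a transformation which adds humps to a known mode while changing $g$ and $L$. Their solution was subsequently used in the study of the jamming anomaly \cite{jam}. To our knowledge, it has remained open how many modes a given system has, and even whether their number is finite. Lower bounds are available in related conservative problems \cite{AST}, but they rest on variational methods which do not apply to \eqref{GP}.

Here we take the matching construction of \cite{BZ} as the starting point and count the modes. Our main result (Proposition \ref{count}) is that
\be
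\left|\mathcal N(g,\gamma,L)-L\,\mathcal D\!\left(\frac{g}{2L},\gamma\right)\right|\le C
\quad\text{for all } g,\gamma,L>0.
\label{main}
\ee
The function $\mathcal D$ is defined in \eqref{D} below, and $C$ is an absolute constant. This is a nonlinear, nonhermitian counterpart of the Weyl law with a uniform remainder \cite{Hillairet}.

We then evaluate $\mathcal N$ for large $g$, still with a bounded error, and find it exactly for large $\gamma$. We also obtain the sharp nonlinearity threshold for modes with a prescribed number of dips, and an explicit condition under which no amount of gain and loss can eliminate all modes.

\section{Localised solutions as points of a half-plane}

Let $u=\sqrt{g/2}\,\psi$, $\rho=|u|^2$ and $a=\kappa^2$. The stationary problem becomes
\be
u_{xx}+2|u|^2u=au\quad(x\ne\pm L/2),\qquad [u_x]_{\pm L/2}=-(1\pm i\gamma)u,
\label{u}
\ee
where the brackets denote the jump. A nonzero $H^1$ solution of \eqref{u} with real $a$ will be called \emph{localised}. It is a mode if $N=\int\rho\,dx$ equals $g/2$.

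With each point of the half-plane $p\in\mathbb R$, $s>0$ we associate the constants
\be
a=\kappa^2=p^2+s\quad(\kappa>0),\qquad H=s(2p+1+\gamma^2),\qquad J=\gamma s,
\label{const}
\ee
the cubic $R(\rho)=-\rho^3+a\rho^2+H\rho-J^2$, and the initial-value problem
\be
\rho_{xx}=2R'(\rho),\qquad \rho(-L/2)=s,\qquad \rho_x(-L/2)=-2s(p+1).
\label{ivp}
\ee
Since $R(s)=s^2(p+1)^2$, its solution satisfies $\rho_x^2=4R(\rho)$.

\begin{proposition}\label{param}
Up to a constant phase, every localised solution obeys $u(-x)=u^*(x)$. These solutions are in one-to-one correspondence with the points $(p,s)$ for which \eqref{ivp} gives $\rho_x(0)=0$. They satisfy
\be
N=2(\kappa+p)+\int_{-L/2}^{L/2}\rho\,dx,
\label{N}
\ee
\be
\kappa\le 1+N,\qquad \|u_x\|_{L^2}\le2(1+N)\sqrt N .
\label{apriori}
\ee
\end{proposition}

\begin{proof}
The quantities $J=\mathrm{Im}(u^*u_x)$ and $H=|u_x|^2+\rho^2-a\rho$ are constant on each of the three intervals, and vanish on the outer two. If $u$ vanished at a well, so would $u_x$, and $u$ would be identically zero. Hence $s_\pm=\rho(\pm L/2)>0$. The outer limits $p_\pm$ of $\pm u_x/u$ at $x=\pm L/2$ are real, and $a=p_\pm^2+s_\pm>0$.

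The inner limits of $u_x/u$ are $\pm(p_\pm+1)+i\gamma$. Between the wells we therefore have
\[
J=\gamma s_\pm,\qquad H=s_\pm(2p_\pm+1+\gamma^2).
\]
The first relation gives $s_+=s_-=s$, and then the second gives $p_+=p_-=p$. Equations \eqref{const} and \eqref{ivp} follow. The pair $(p,s)$ fixes $a$ and the Cauchy data of $u$, up to a phase. The solution $u^*(-x)$ has the same pair, which proves the symmetry.

Conversely, given $(p,s)$, take a translate of $\kappa\,\mathrm{sech}\,\kappa x$ with $u_x/u=-p$ at $x=-L/2$ and continue it through the left well. If $\rho_x(0)=0$, then $\rho$ is even and $u_x/u=p+1+i\gamma$ at $x=L/2-0$. The solution thus leaves the right well as another sech tail.

In the tails $(u_x/u)_x=-\rho$, so each tail contributes $\kappa+p$ to $N$. Finally, multiplying \eqref{u} by $u^*$, integrating, and using $\max\rho\le\sqrt N\|u_x\|$, we get
\[
\|u_x\|^2+aN=2s+2\int\rho^2dx\le2(1+N)\sqrt N\|u_x\|.
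\]
This implies \eqref{apriori}. $\Box$
\end{proof}

As $R(0)<0\le R(s)$, we can write $R=(\alpha-\rho)(\rho-\beta)(\rho+c)$ with $\alpha\ge s\ge\beta>0$ and $c>0$. Here
\be
\alpha+\beta-c=a,\qquad(\alpha+\beta)c-\alpha\beta=H,\qquad\alpha\beta c=J^2.
\label{vieta}
\ee
Since $a\ge s\ge\beta$, we have $c\le\alpha$.

The roots $\alpha$ and $\beta$ coincide only at the point $X_0=(-1,1+\gamma^2)$. For any $L$, this point represents a flat-top solution, equal to $\sqrt{1+\gamma^2}\,e^{i\gamma x}$ between the wells.

Put $\Omega^2=\alpha+c$, $k^2=(\alpha-\beta)/\Omega^2$ and $k'^2=1-k^2$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $\eta=E/K$. The period $P$ of $\rho(x)$, the integral $M$ of $\rho$ over a period, and the mean density are
\be
P=\int_0^\pi\frac{d\vartheta}{\sqrt{\rho+c}}=\frac{2K}{\Omega},\qquad
M=\int_0^\pi\frac{\rho\,d\vartheta}{\sqrt{\rho+c}},\qquad
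\bar\rho=\frac MP=\Omega^2\eta-c,
\label{PM}
\ee
where $\rho=\alpha\cos^2\vartheta+\beta\sin^2\vartheta$ in the integrands. Using $\alpha\ge\Omega^2/2$ we obtain
\be
\frac{\pi\Omega}{4}\le M\le\frac{\pi\alpha}{\Omega},\qquad\kappa\le\sqrt2\,\Omega.
\label{Mb}
\ee

Define $\phi\in[-\pi/2,\pi/2]$ by $s=\alpha\cos^2\phi+\beta\sin^2\phi$, taking $\phi<0$ for $p<-1$ and $\phi\ge0$ otherwise. At $X_0$ we set $\phi=0$. With $F(\phi)$ and $E(\phi)$ the incomplete elliptic integrals, the solution of \eqref{ivp} is
\[
\rho=\Omega^2\,\mathrm{dn}^2\big(\Omega(x+L/2)+F(\phi)\big)-c.
\]
We introduce the notation
\[
\nu=L/P,\qquad\theta=F(\phi)/K,\qquad Z=E(\phi)-\eta F(\phi).
\]
Here $|\theta|\le1$, and Jacobi's zeta function satisfies $|Z|\le1$. By Proposition \ref{param}, a point other than $X_0$ is a mode if and only if
\be
\nu+\theta\in\mathbb Z\qquad\text{and}\qquad G\equiv\bar\rho L+2(\kappa+p-\Omega Z)=g/2.
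\label{sys}
\ee
This system covers both the $A$- and the $B$-modes of \cite{BZ} and has no spurious roots.

The function $G$ is continuous in the whole half-plane, because $Z\to0$ as $p\to-1$. Since $\bar\rho L=\nu M$, the inequalities \eqref{Mb} give
\be
\left|\frac{G}{\bar\rho L}-1\right|\le\frac{10}{\nu}.
\label{close}
\ee

\section{Varying the density at the wells}

We now vary $s$ at fixed $p$ and write $D=s\,\partial/\partial s$. As in the work of Gallay and Haragus on periodic waves \cite{GH}, we differentiate through the roots of the cubic. The advantage of this particular direction is that $R(sw)=s^2Q(w)$, where
\be
Q(w)=sw^2(1-w)+p^2w^2+(2p+1+\gamma^2)w-\gamma^2
\label{Q}
\ee
contains $s$ in one term only. A simple root $r$ of $R$ therefore obeys $Dr=r-r^2(s-r)/R'(r)$. Explicitly,
\be
\frac{D\alpha}{\alpha}=\frac{c+\alpha\cos^2\phi}{\alpha+c},\qquad
\frac{D\beta}{\beta}=\frac{c+\beta\sin^2\phi}{\beta+c},\qquad
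\frac{Dc}{c}=\frac{\beta+ck^2\sin^2\phi}{\beta+c}.
\label{Droots}
\ee
All three ratios lie in $(0,1]$. From $\tan^2\phi=(\alpha-s)/(s-\beta)$ we also find
\be
D\phi=-\frac{\sin\phi\cos\phi}{2(\alpha-\beta)}
\left(\frac{\alpha^2}{\alpha+c}+\frac{\beta^2}{\beta+c}\right).
\label{Dphi}
\ee

\begin{proposition}\label{mono}
Let $\Delta^2=1-k^2\sin^2\phi=(s+c)/\Omega^2$ and $\Lambda=\Delta^2+\eta$. There is an absolute constant $b>0$ such that, away from $X_0$,
\[
0<D\ln\nu\le\Lambda,\qquad|D(\Omega Z)|\le2\Omega\Lambda,\qquad D\bar\rho\ge b\,\Omega^2\eta\Lambda.
\]
\end{proposition}

\begin{proof}
We have $\Delta\ge\max(k',\cos\phi)$. We also have $k'<\eta<1$, because $\eta$ is the mean of $\mathrm{dn}^2$ and $\mathrm{dn}(z)\,\mathrm{dn}(z+K)=k'$. In particular, $0<\eta-k'^2\le k^2\eta$. Equations \eqref{Droots} show that $D\Omega^2\le2(s+c)$ and $|D\ln k'^2|\le1$, so that
\[
0<D\ln\Omega\le\Delta^2,\qquad|Dk^2|\le k'^2.
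\]

The inequality $DP<0$ follows from \eqref{PM} and \eqref{Droots}. The upper bound for $D\ln\nu$ follows from
\[
k'^2\,\frac{d\ln K}{dk^2}=\frac{\eta-k'^2}{2k^2}\le\frac\eta2.
\]

Next, the standard differentiation formulas give
\[
\frac{\partial Z}{\partial\phi}=\frac{\Delta^2-\eta}{\Delta},\qquad
k'^2\frac{\partial Z}{\partial k^2}=\frac{\eta\sin\phi\cos\phi}{2\Delta}-\frac{\eta-k'^2}{2k^2}Z.
\]
The second expression is at most $\eta$ in modulus. Since $\Delta^2$ and $\eta$ both lie in $[k'^2,1]$, we have $|\Delta^2-\eta|\le k^2\Lambda$. Equation \eqref{Dphi} gives $|D\phi|\le\Delta/k^2$. Hence $|D(\Omega Z)|\le\Omega(\Delta^2+\Lambda+\eta)=2\Omega\Lambda$.

Finally, differentiation of $\bar\rho=\Omega^2\eta-c$ yields
\[
2\frac{\partial\bar\rho}{\partial\alpha}=1-\frac{(1-\eta)^2}{k^2}\ge\eta,\qquad
2\frac{\partial\bar\rho}{\partial\beta}=1+\frac{(\eta-k'^2)^2}{k^2k'^2},\qquad
2\frac{\partial\bar\rho}{\partial c}=\frac{\eta^2}{k'^2}-1>0.
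\]
As $D\alpha\ge\frac12(c+\alpha\cos^2\phi)$ and $D\beta\ge\beta\sin^2\phi$, we get $D\bar\rho\ge\frac14\Omega^2\eta\Delta^2$. This suffices when $\Delta^2\ge\eta/2$.

In the opposite case $k'^2<\eta/2$ and $k^2\sin^2\phi>1/2$, whence $D\beta\ge\beta/2$ and $Dc\ge c/2$. The ratio $k'/\eta$ is less than 1 and tends to 0 as $k\to1$, so it stays away from 1 for $k^2\ge1/2$. Thus both $\partial\bar\rho/\partial\beta$ and $\partial\bar\rho/\partial c$ exceed a fixed positive multiple of $\eta^2/k'^2$. Since $\beta+c=k'^2\Omega^2$, the derivative $D\bar\rho$ exceeds a fixed positive multiple of $\Omega^2\eta^2$. It remains to note that $\Lambda<3\eta/2$ here. $\Box$
\end{proof}

Using $\bar\rho\le\Omega^2\eta$ and $L\Omega\eta=2E\nu\ge2\nu$, we deduce that
\be
0<D\ln\nu\le b^{-1}D\ln\bar\rho,\qquad DG\ge(2b\nu-4)\,\Omega\Lambda.
\label{key}
\ee

As $s\to0$, the cubic tends to $\rho^2(p^2-\rho)$, so that $P\to\infty$ while $M$ stays bounded. As $s\to\infty$, we have $\alpha\to\infty$ with $\beta+c$ increasing, so that $P\to0$ and $M\to\infty$. Consequently $\nu$ and $\bar\rho$ increase from $0$ to $\infty$ on each line $p=\mathrm{const}$.

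For any $\lambda>0$, the equation $\bar\rho=\lambda$ thus defines a continuous curve $s=\sigma(p)$. We define $\mathcal D$ as the total variation of the inverse period along this curve:
\be
\mathcal D(\lambda,\gamma)=\mathop{\mathrm{Var}}_{-\infty<p<\infty}f(p),\qquad f(p)=\frac{1}{P(p,\sigma(p))}.
\label{D}
\ee
This definition does not involve $L$. The function $f=\lambda/M$ is continuous, and by \eqref{Mb} it decays as $|p|\to\infty$.

\section{Modes are isolated}

Before counting, we have to exclude continuous families of modes with the same $g$, $\gamma$ and $L$. The estimates above are too crude for this when $\nu$ is small, so we use an exact identity.

\begin{proposition}\label{isol}
For any $g$, $\gamma$ and $L$, the modes form a discrete subset of the half-plane.
\end{proposition}

\begin{proof}
Consider a mode other than $X_0$; it has $\rho_{xx}(0)\ne0$. For nearby $(p,s)$, the solution of \eqref{ivp} has a turning point at $x=(T-L)/2$, where $T(p,s)$ is analytic and close to $L$. Let $m(p,s)$ be the integral of $\rho$ from $-L/2$ to $T-L/2$. The nearby modes are the roots of
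\be
T=L,\qquad m+2(\kappa+p)=g/2.
\label{local}
\ee

For $p\ne-1$ we can write $T=\int_\Gamma dx$ and $m=\int_\Gamma sw\,dx$, where $dx=dw/(2\sqrt Q)$. The contour $\Gamma$ starts and ends at $w=1$. It follows the real trajectory, but goes round each turning point along a small circle, and can be kept fixed as $s$ varies. Since $DQ/Q=\rho^2(s-\rho)/R$, we have, for any number $r$,
\be
2(Dm-r\,DT)=\int_\Gamma\left[2\rho+(\rho-s)\frac{(\rho-r)\rho^2}{R}\right]dx.
\label{contour}
\ee

Choose
\[
\mu=\frac{J^2}{H^2+3aJ^2},\qquad r=\frac{a+\mu(a^2+3H)}{2},\qquad S(\rho)=\rho-\mu(a\rho+H).
\]
A comparison of coefficients shows that
\[
2(\rho-r)\rho^2=(1-3a\mu)R-SR'.
\]
We substitute this in \eqref{contour} and subtract from the integrand the derivative
\[
\frac{d}{dx}\frac{(\rho-s)S}{\rho_x}=S+(1-a\mu)(\rho-s)-\frac{(\rho-s)SR'}{2R}.
\]
Its integral vanishes, because $\rho=s$ at both ends of $\Gamma$. What remains is a polynomial, so the contour can be returned to the real trajectory:
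\be
4(Dm-r\,DT)=\int\big[\rho+s+\mu(a\rho+H)+\mu(as+H)\big]\,dx.
\label{ident}
\ee
By continuity, this identity holds for $p=-1$ as well.

On $[\beta,\alpha]$ we have $\rho(a\rho+H)=R+\rho^3+J^2>0$, so the right-hand side of \eqref{ident} is positive. Also $D\kappa>0$. Hence at least one of the equations \eqref{local} has a nonzero $s$-derivative.

At $X_0$ we use the analytic equations $\rho_x(0)=0$ and $N=g/2$, with $N$ as in \eqref{N}. Here $z=D\rho$ obeys
\[
z_{xx}+4(2s-1)z=2s(3s-2),\qquad z(-L/2)=s,\quad z_x(-L/2)=0.
\]
Thus $z\ge s(s-1)/(2s-1)>0$, and $DN>0$.

In either case, one equation defines an analytic graph over $p$. On this graph the other equation has an isolated root or holds identically. Suppose the latter happens, and extend the graph of modes to a maximal interval $p_1<p<p_2$. The graph is bounded by \eqref{apriori}. A limit point with $s>0$ at either end would be a non-isolated mode, through which the graph could be continued. Hence $s\to0$ at both ends.

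In this limit $\rho\to0$ uniformly between the wells, and \eqref{N} gives $2(|p_j|+p_j)=g/2$ for $j=1,2$. Therefore $p_1=p_2=g/8$, a contradiction. $\Box$
\end{proof}

\section{The counting formula}

To keep the error uniform, we need to know that the functions in \eqref{sys} cannot oscillate arbitrarily often. We take this from o-minimal geometry.

Call a set or a function \emph{definable} if it is definable in the structure $\mathbb R_{\rm an,exp}$. This class contains the semialgebraic sets and is closed under Boolean operations, projections and compositions. The structure is o-minimal \cite{DM}, which has two standard consequences \cite[Chap.~3]{vdD}:
\begin{enumerate}
\item[(i)] In a definable family of sets, the number of connected components is bounded independently of the parameters.
\item[(ii)] For a definable family of functions of one variable, the domain splits into a bounded number of points and intervals, with the function continuous and either constant or strictly monotone on each interval.
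\end{enumerate}

Comte, Lion and Rolin \cite{CLR} proved that the volumes of the members of a globally subanalytic family, where finite, are polynomials in globally subanalytic functions of the parameters and their logarithms. Such volumes are therefore definable. The elliptic integrals, as functions of $\sin\phi$ and $k$, are (signed) areas of semialgebraic regions. Hence $P$, $\bar\rho$, $\nu$, $\theta$ and $G$ are definable jointly in $(p,s,\gamma,L)$, and $f$ is definable jointly in $(p,\lambda,\gamma)$. In particular, $\mathcal D$ is finite.

\begin{proposition}\label{count}
The number of modes is finite and satisfies \eqref{main}, with $C$ independent of $g$, $\gamma$ and $L$.
\end{proposition}

\begin{proof}
The sets $\{(p,s)\ne X_0:\ \nu+\theta=n,\ G=g/2\}$ form a definable family with real parameters $n,g,\gamma,L$. For integer $n$ they are discrete by Proposition \ref{isol}. By (i), each then has at most $C_0$ points, with $C_0$ an absolute constant. Let $\nu_1=20+2/b$. The modes with $\nu\le\nu_1$, together with $X_0$, number at most $(\nu_1+2)C_0+1$ and can be disregarded.

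Define $s_1(p)$ by $\nu=\nu_1$. According to \eqref{key} and \eqref{close}, $G$ increases strictly to infinity on $s\ge s_1(p)$. Let
\[
I=\{p:\ G(p,s_1(p))<g/2\}.
\]
The equation $G=g/2$ has one root $s>s_1(p)$ when $p\in I$, and none otherwise. Denote by $h(p)$ the value of $\nu+\theta$ at this root. We have to count the points of $I$ where $h$ is an integer.

Take $\lambda=g/(2L)$ in \eqref{D}. At the root just defined, \eqref{close} gives $|\ln(\lambda/\bar\rho)|\le20/\nu$. Integrating the first relation in \eqref{key} from this root to $\sigma(p)$, we find $|\ln(Lf/\nu)|\le20/(b\nu)$. Since $\nu\ge20$, it follows that
\be
|h-Lf|\le20\,(e^{1/b}-1)+1\qquad\text{on } I.
\label{hf}
\ee
Outside $I$, \eqref{close} gives $\lambda\le\frac32\bar\rho(p,s_1)$, and so $Lf\le\nu_1(3/2)^{1/b}$.

By (i) and (ii), a bounded number of points cut the $p$-axis into intervals, each lying inside or outside $I$, on which $f$ and (inside $I$) $h$ behave as in (ii). An interval outside $I$ contributes no modes and a bounded amount to $L\mathcal D$.

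On an interval inside $I$, the function $h$ cannot be a constant integer, by the first paragraph of the proof. The number of points with $h\in\mathbb Z$ therefore differs from the variation of $h$ by at most 1. As $h$ and $f$ are both monotone, \eqref{hf} shows that the variations of $h$ and $Lf$ differ by a bounded amount. Summation over the intervals gives \eqref{main}. $\Box$
\end{proof}

\section{Strong nonlinearity}

For $A>0$ and large $g$, let
\[
\mathcal K(A)=\sqrt{\frac{gL}{2Y(A)}},\qquad\text{where}\quad Y-\ln Y=\ln\frac{8g}{LA},\quad Y>1.
\]

\begin{proposition}\label{largeg}
For fixed $\gamma$ and $L$, as $g\to\infty$,
\[
\mathcal N=O(1)+
\begin{cases}
2\mathcal K(\gamma^2),&\gamma^2\ge1/2,\\[2pt]
4\mathcal K\big(\frac4{27}(1+\gamma^2)^3\big)-2\mathcal K(\gamma^2),&\gamma^2<1/2.
\end{cases}
\]
In both cases $\mathcal N\sim\sqrt{2gL/\ln g}$.
\end{proposition}

\begin{proof}
On the curve $\bar\rho=\lambda=g/(2L)$ we have $\alpha\ge\lambda$. Since $\alpha$ is bounded when $\kappa$ is bounded, $\kappa\to\infty$ uniformly along the curve. Put
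\[
\xi=p/\kappa\in(-1,1),\qquad\chi(\xi)=(1-\xi^2)^2(\xi^2+\gamma^2).
\]
All the estimates below are uniform in $\xi$.

We have $H=2\kappa s\,[\xi+O(\kappa^{-1})]$ and $\alpha=\kappa^2[1+O(\kappa^{-1})]$. By \eqref{vieta}, $\beta c=J^2/\alpha$ and $c-\beta=(H-\beta c)/\alpha$. Therefore
\[
(\beta+c)^2=4\kappa^2\chi\,[1+O(\kappa^{-1})],\qquad k'^4=4\kappa^{-2}\chi\,[1+O(\kappa^{-1})].
\]
With $\delta=\kappa^{-1}\ln\kappa$, the expansions of $K$ and $E$ near $k=1$ give
\[
4K=\ln\frac{64\kappa^2}{\chi}+O(\delta),\qquad M=2\kappa[1+O(\delta)],\qquad MP=4K[1+O(\delta)].
\]
Since $M^2=\lambda MP$, the quantity $y=4K$ satisfies $y-\ln y=\ln(16\lambda/\chi)+O(\delta)$. Hence $4K=Y(\chi)+O(\delta)$. It follows that $\kappa$ is at least of order $\sqrt{\lambda\ln\lambda}$, so that $\delta=O(\delta_0)$ with $\delta_0=\sqrt{\ln\lambda/\lambda}$. We arrive at
\[
p=p_0[1+O(\delta_0)],\quad f=f_0[1+O(\delta_0)],\qquad
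p_0=\frac\xi2\sqrt{\lambda Y(\chi)},\quad f_0=\sqrt{\frac{\lambda}{Y(\chi)}}.
\]

Let $\tau=\frac12\,d\ln Y/d\ln|\xi|$. As $d\ln\chi/d\ln|\xi|\le2$, we have $\tau\ge-1/(Y-1)\ge-1/2$ for large $g$. Thus $p_0$ increases from $-\infty$ to $\infty$ with $\xi$, and
\[
\left|\frac{d\ln f_0}{d\ln|p_0|}\right|=\frac{|\tau|}{1+\tau}\le1.
\]
Regarding $f_0$ as a function of $p_0$, we conclude that
\[
f(p)=f_0(p)[1+O(\delta_0)]=f_0(p)+O(1).
\]

The function $f_0$ increases with $\chi$ and vanishes at $\xi=\pm1$. If $\gamma^2\ge1/2$, then $\chi$ has a single maximum, $\chi(0)=\gamma^2$. If $\gamma^2<1/2$, this point is a minimum, flanked by two maxima of height $\frac4{27}(1+\gamma^2)^3$ at $\xi^2=(1-2\gamma^2)/3$. Both $f$ and $f_0$ have boundedly many intervals of monotonicity, so their variations differ by $O(1)$. Proposition \ref{count} completes the proof. $\Box$
\end{proof}

\section{Strong gain and loss}

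The linear problem has no real eigenvalues once $\gamma$ is large enough \cite{BZ}. In the nonlinear problem, strong wells act as walls, and a self-bound wave can remain between them. (The expulsion of the density from a strongly absorbing site is familiar as the macroscopic Zeno effect \cite{Zeno}.)

\begin{proposition}\label{zeno}
For fixed $g$ and $L$, and all sufficiently large $\gamma$,
\[
\mathcal N=2\,\#\{n\ge1:\ 2\pi n^2<gL\}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon=\gamma^{-2}$, $s=\epsilon q$ and $\rho=qW$. The problem \eqref{ivp} becomes
\begin{gather*}
W_{xx}=2+2\epsilon(2p+1)+4(p^2+\epsilon q)W-6qW^2,\\
W(-L/2)=\epsilon,\qquad W_x(-L/2)=-2\epsilon(p+1).
\end{gather*}
Its solution is analytic in $(p,q,\epsilon)$. The modes are the roots, with $q>0$, of
\be
W_x(0)=0,\qquad 2p+2\sqrt{p^2+\epsilon q}+q\int_{-L/2}^{L/2}W\,dx=\frac g2.
\label{Wsys}
\ee

The bounds \eqref{apriori} control $p$ and $HL=\int_{-L/2}^{L/2}(|u_x|^2+\rho^2-a\rho)\,dx$ independently of $\gamma$. Since $H=q[1+\epsilon(2p+1)]$, they also control $q$ for small $\epsilon$. Every sequence of modes with $\epsilon\to0$ therefore accumulates at a root of the system \eqref{Wsys} with $\epsilon=0$ and $q\ge0$.

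This limiting system has no roots with $q=0$, as then $W_{xx}\ge2$. For $q>0$ we have $\beta=0$, $\alpha-c=p^2$ and $\alpha c=q$, and $W$ starts from its minimum. The first equation in \eqref{Wsys} thus reads $L=nP$ with $n\ge1$. By \eqref{PM}, $P$ falls from $\infty$ to $0$ as $q$ grows, with $\partial P/\partial q<0$. Each $n$ hence gives one simple root $q_n(p)$.

On this root $\Omega=2nK/L$. The value of $p^2$ and the integral term in \eqref{Wsys} are
\[
p^2=\frac{4n^2}{L^2}K^2(2k^2-1),\qquad m_n=\frac{4n^2}{L}K(E-k'^2K).
\]
Both have positive derivatives with respect to $k^2\in[1/2,1)$ and tend to infinity as $k\to1$. At $k^2=1/2$, Legendre's relation $2K(2E-K)=\pi$ gives $m_n=\pi n^2/L$.

The second equation in \eqref{Wsys} is now $m_n(p)+2(p+|p|)=g/2$. It has no roots if $gL<2\pi n^2$. If $gL>2\pi n^2$, it has one positive and one negative root. Both are simple, and each continues uniquely to small $\epsilon>0$.

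If $gL=2\pi n^2$, the only root is $p=0$, and it does not continue. Indeed, near this root the first equation gives $q=q_n(p)+O(\epsilon)$, so the integral term is at least $g/2-O(\epsilon)$. The tails add $2(\kappa+p)\ge\epsilon q/\kappa$. This exceeds the $O(\epsilon)$ error, because $\kappa\to0$ while $q\to q_n(0)>0$. $\Box$
\end{proof}

The numbers $2\pi n^2$ also give sharp thresholds over the whole range of $\gamma$. By a \emph{dip} we mean a strict local minimum of $|\psi|$ between the wells.

\begin{proposition}
Let $n\ge1$. A mode with $n+1$ dips exists for some $\gamma>0$ if and only if $gL>2\pi n^2$.
\end{proposition}

\begin{proof}
Such a mode has $L>nP$ and $g/2>nM$. Necessity will follow if we show that $MP>\pi$.

We have $MP=4K(E-cK/\Omega^2)$, where $c/\Omega^2\le1/2$ and $c/\Omega^2<k'^2$. If $k^2\ge1/2$, then $MP>4K(E-k'^2K)\ge\pi$. If $k^2<1/2$, then $MP\ge2[E^2-(K-E)^2]$. The last expression decreases strictly with $k$ and equals $\pi$ at $k^2=1/2$, so again $MP>\pi$.

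For sufficiency, take the $n$th root with $p>0$ in the preceding proof. At $\epsilon=0$ the function $W$ has $n+1$ nondegenerate minima, two of them at the wells. For small $\epsilon>0$ we have $W_x(-L/2)<0$, so these two move inside the interval. $\Box$
\end{proof}

\section{Modes existing at every gain-loss coefficient}

Solitons which survive arbitrary gain and loss are known in media with a spatially growing repulsive nonlinearity \cite{KMT}. In our model, Proposition \ref{zeno} makes $gL>2\pi$ necessary for modes to exist at every $\gamma$. A condition of the same form is sufficient.

\begin{proposition}
If $gL\ge90$, then $\mathcal N\ge1$ for every $\gamma>0$.
\end{proposition}

\begin{proof}
Put $T=|\theta|P$ for $p<-1$ and $T=(2-\theta)P$ for $p\ge-1$. Then $T/2$ is the distance from the left well to the next maximum of $\rho$, and each root of $T=L$ is a localised solution. By \eqref{apriori}, these solutions have $N\ge|p|-1$. It suffices to connect a root with large negative $p$, through roots, to one with $N<45/L$.

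We need three observations. First, $T\to\infty$ as $s\to0$, locally uniformly in $p$. Indeed, $\rho/s$ tends, with two derivatives, to $|v|^2$, where $v_{xx}=p^2v$ and $\mathrm{Im}(v^*v_x)=\gamma$. This limit has a positive second derivative and hence no maxima.

Second, on the line $p=-1$ we have $R=(s-\rho)(\rho^2-\rho-\gamma^2s)$. Above $X_0$ this gives $\alpha=s$ and $\phi=0$. Below $X_0$ it gives $\beta=s$, $\alpha=1+c$ and $\phi=\pi/2$. Thus $T$ is continuous off the ray $p=-1$, $s\ge1+\gamma^2$. On this ray $P\le\pi(1+2\gamma^2)^{-1/2}<\pi$.

Third, $\pi/P$ is the arithmetic-geometric mean of $\sqrt{\alpha+c}$ and $\sqrt{\beta+c}$. Hence
\be
(\pi/P)^4\ge(\alpha+c)(\beta+c)\ge\max(\alpha c,\,2c^2).
\label{agm}
\ee

Assume that $L\le8$. For $p<-1$, equations \eqref{Droots} and \eqref{Dphi} show that
\[
T=2\int_0^{|\phi|}\frac{d\vartheta}{\sqrt{\rho+c}}
\]
decreases strictly with $s$, from $\infty$ to $0$. The roots of $T=L$ form a continuous graph over $p<-1$, on which $L\le P$ and $N\le M+2(\kappa+p)$.

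By the first two observations, this graph has a limit point $(-1,s)$ with $0<s\le1+\gamma^2$. There $\alpha=1+c$ and $\kappa^2\le2+c$, while \eqref{agm} gives $\sqrt c\le2^{-1/4}\pi/L$. Using \eqref{Mb},
\[
M+2(\kappa-1)\le\pi\Big(1+\sqrt{c/2}\Big)+2\big(\sqrt2+\sqrt c-1\big)<4+\frac{12}{L}<\frac{45}{L}.
\]

Now let $L>8$, and put $\omega=2\pi/L<\pi/4$. Consider the curvilinear rectangle
\[
-2-g/2\le p\le0,\qquad s\ge s_-,\qquad P\ge L/2,
\]
with $s_->0$ small. It avoids the ray, so $T$ is continuous on it. We have $T>L$ on its lower side and $T<2P=L$ on its upper side. Therefore a connected set of roots joins its left and right sides. On the left side $N>g/2$.

On the right side $a=s$, so \eqref{vieta} gives $\alpha\le s+c$ and $s\le H\le\alpha c$. By \eqref{agm}, $s\le\omega^4$ and $c\le\omega^2/\sqrt2$. The interval between the wells consists of one full period and two end pieces. These pieces have total length at most $L/2$, and $\rho\le s$ on them. Consequently
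\[
N\le\pi\sqrt\alpha+\frac{sL}{2}+2\sqrt s
\le\omega\left(\pi\sqrt{\omega^2+2^{-1/2}}+\pi\omega^2+2\omega\right)<7.13\,\omega<\frac{45}{L}.\quad\Box
\]
\end{proof}

\section{Summary and conclusions}

The construction of \cite{BZ} turns a numerically found root into an exact mode. We have shown that its assumption of \emph{PT} symmetry loses nothing, and have counted the modes without computing the roots. Their number is always finite and equals $L\mathcal D(g/2L,\gamma)$ to within an absolute constant.

For strong nonlinearity the count grows as $\sqrt{2gL/\ln g}$, and its finer form changes at $\gamma=1/\sqrt2$. For strong gain and loss the count is exact, with a new pair of modes appearing each time $gL$ passes a value $2\pi n^2$. Modes exist at all large $\gamma$ precisely when $gL>2\pi$, and at every $\gamma>0$ when $gL\ge90$.

Our argument does not supply a numerical value for the constant $C$, and the number 90 is not claimed to be optimal. The stability of the modes has not been addressed.

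\end{document}
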